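# Admissibility of the Wilcoxon, normal scores and logrank tests: yes for one side, no for two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer two classical finite-sample questions about the two-sample problem for continuous distributions. The nonrandomized one-sided Wilcoxon, normal scores and logrank (Savage) tests are admissible among all tests, for all sample sizes. Their two-sided versions are inadmissible, even among rank tests, at every fixed level once the samples are large and of comparable size. The dominating test has the same size, loses power against no continuous alternative, and gains power against every normal shift. The Kruskal–Wallis test is inadmissible as well.

## 1. Introduction

Let $X_1,\dots,X_m\sim F$ and $Y_1,\dots,Y_n\sim G$ be independent, with $F,G$ continuous, and let $N=m+n$. Reading the sample labels in increasing order of the observations gives a word $Z\in\{x,y\}^N$. Under the hypothesis $F=G$, it is uniform on the words with $n$ letters $y$. A *test* is a Borel function of the data with values in $[0,1]$. A *rank test* is a test that depends only on $Z$.

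The classical rank tests use $T(z)=\sum_i a_i1\{z_i=y\}$ with scores
$$a_i=E\,h(U_{i:N}),\tag{1}$$
where $U_{i:N}$ are uniform order statistics. The choices $h(u)=u$, $\Phi^{-1}(u)$ and $-\log(1-u)$ give the Wilcoxon, normal scores and Savage tests. The last is the logrank test for uncensored data.

A test $\psi$ is *at least as good as* $\varphi$ if $E\psi\le E\varphi$ under every null distribution and $E\psi\ge E\varphi$ under every alternative. If no such $\psi$ makes one of these inequalities strict, $\varphi$ is *admissible*. We consider two questions.

1. Are the one-sided tests admissible among all tests? For the Wilcoxon test this has long been known as a "difficult and unsolved problem"; see [16].
2. Are the two-sided tests admissible at least among rank tests? This is recorded as unknown by Lehmann and Romano [9, §6.9].

### Previous results

The one-sided tests are locally most powerful rank tests, and therefore admissible among rank tests [7, 9, 15]. Sugiura [14] showed that the two-sided Wilcoxon test can be biased. Eplett [5] proved that linear rank tests are inadmissible in the sense of Bahadur efficiency, which compares exponential rates rather than power functions. Ditzhaus and Friedrich [4] proved that two-sided weighted logrank tests and their multi-direction combinations are asymptotically admissible under local alternatives.

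Two works assert finite-sample admissibility. Li [10] does so for the Wilcoxon, normal scores, Savage, median and Kruskal–Wallis tests. I have seen only that paper's abstract and bibliography. They point to the multinomial method of [3, 11], and hence to a model containing discrete laws. By Corollary 3 below, the Kruskal–Wallis assertion cannot hold in the continuous model. The note [16], of which I have seen only the opening, announces a result for samples without ties and starts from finitely valued variables. Results that rely on discrete laws do not transfer to the continuous model, where a competing test is unconstrained on tied samples.

### New results

**Theorem 1.** Let $m,n\ge1$, and let the scores be (1) with $h$ nondecreasing and integrable. Let $\varphi=1\{T>c\}$. Suppose that $\psi$ is at least as good as $\varphi$ against the alternatives $G\le F$, $G\ne F$. Then $\psi=\varphi$ almost surely under every continuous pair $(F,G)$. In particular, $\varphi$ is admissible among all tests.

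For two-sided tests we assume the following of the scores $a_i=a_{N,i}$.

**(S)** The quantity $N^{-1}\sum_i(a_i-\bar a)^2$ is bounded. On some interval in $(0,1)$ there is a positive continuous function $h_1$ such that $N(a_{i+1}-a_i)-h_1(i/N)\to0$, uniformly for $i/N$ in that interval.

The scores (1) satisfy (S) if $h\in L^2$ is nondecreasing and has a positive continuous derivative on some interval. This follows from Jensen's inequality and the identity $a_{i+1}-a_i=\int\binom Ni u^i(1-u)^{N-i}\,dh(u)$.

Call $(F,G)$ a *positive pair* if both laws are carried by one open interval on which both distribution functions are strictly increasing.

**Theorem 2.** Assume (S) and fix $\delta>0$. There are $\varepsilon,C,N_0>0$ with the following property. Let $N\ge N_0$ and $\min(m,n)\ge\delta N$, and suppose
$$|c_1-E_0T|\le\varepsilon N,\qquad |c_2-E_0T|\le\varepsilon N,\qquad c_2-c_1\ge C/N,$$
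where $E_0$ is the null expectation. Let $\varphi$ be a rank test that accepts when $c_1<T<c_2$ and rejects when $T\notin[c_1,c_2]$. Then there is a rank test $\psi$ of the same size such that
$$E_{F,G}\psi\ge E_{F,G}\varphi\quad\text{for all continuous }F,G.$$
The inequality is strict for every positive pair with $F\ne G$.

For the three classical tests, $T$ is asymptotically normal under the null, with variance of order $N$ [7]. So Theorem 2 applies at every fixed level $\alpha\in(0,1)$. It gives inadmissibility against two-sided stochastic ordering, against normal or logistic shifts, and against proportional hazards.

**Corollary 3.** Fix $\alpha\in(0,1)$, $\delta>0$ and the number of groups. If $N$ is large and every group has at least $\delta N$ observations, the level-$\alpha$ Kruskal–Wallis test is inadmissible among rank tests.

### The idea

Ditzhaus and Friedrich [4] view a test as a function of the label word and consider several directions of departure from the null together. They combine the directions by a quadratic form, and obtain admissibility in the Gaussian limit from the Birnbaum–Stein convexity theorem [2, 13].

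We take up the question of admissibility at a fixed sample size. Theorem 1 compares derivatives of the power in all one-sided directions at once. Theorem 2 resembles their combination in that it adds further directions to the test, with $\cosh$ in place of the quadratic form. In the Gaussian limit, added directions always cost power in the original direction. In finite samples the ranks fall at random quantiles, so a signal in the original direction creates a small signal in the added ones. We show that this more than pays the cost.

Three ideas are borrowed from other work. The Ramsey reduction to order types appears in complexity theory [12]. Step 3 in Section 2 is a stepwise Bayes argument in the spirit of [3, 11]. Bounding a variance below by martingale increments, as in Lemma 4, is familiar from disordered systems [1].

## 2. Proof of Theorem 1

We may assume that $c$ is not a value of $T$. Put $\delta=\min_z|T(z)-c|>0$.

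Fix a continuous pair $(F_0,G_0)$ and let $Q$ be the quantile function of $(F_0+G_0)/2$. It is strictly increasing, so it preserves ranks, continuity of laws and stochastic order. Composing $\psi$ with $Q$ in each coordinate, we may take the observations to lie in $(0,1)$. It then suffices to prove $\psi=\varphi$ Lebesgue-almost everywhere.

**Step 1: first-order conditions.** For $u_1<\dots<u_N$, let $d(u,z)$ be the average of $\psi-\varphi$ over the $m!\,n!$ samples with order statistics $u$ and word $z$. For fixed $z$, the difference $\psi-\varphi$ has one sign, opposite to that of $T(z)-c$. So it suffices to show $d=0$ a.e.

The alternatives $G=(1-\theta)F+\theta F^2$ with $\theta\downarrow0$ show that $E_{F,F}(\psi-\varphi)=0$. Completeness of the order statistics for the family of all densities [9, §4.3] gives $\sum_zd(u,z)=0$ a.e. Put $e_i(u)=\sum_zd(u,z)1\{z_i=y\}$. Then, almost everywhere,
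$$\sum_ie_i=0,\qquad \sum_ia_ie_i=\sum_zd(u,z)(T(z)-c)\le-\delta\sum_z|d(u,z)|\le-\delta\|e\|_\infty.\tag{2}$$
It is therefore enough to show $e=0$ a.e.

For distinct points $t,t_1,\dots,t_{N-1}$, let $g(t;t_1,\dots,t_{N-1})=e_i(u)$, where $u$ lists the points in order and $t=u_i$. Let $f$ be a density bounded away from zero, and let $I,I'$ be intervals with $I$ to the left of $I'$. For small $\theta>0$, the densities $f$ and $f+\theta(1_{I'}/|I'|-1_I/|I|)$ form an alternative. Differentiating the power difference at $\theta=0$ gives
$$E\,g(V;V_1,\dots,V_{N-1})\le E\,g(V';V_1,\dots,V_{N-1}).\tag{3}$$
Here all variables are independent, $V_i\sim f$, and $V,V'$ are uniform on $I,I'$. Since $g$ is bounded, (3) extends to every density $f$ by $L^1$ approximation.

**Step 2: reduction to a finite problem.** Suppose $\|e\|_\infty\ge\varepsilon>0$ on a set $\mathcal E$ of positive measure. Given $L$, the Lebesgue density theorem gives disjoint intervals $I_1<\dots<I_N$ such that $\mathcal E$ fills more than a fraction $1-L^{-N}$ of their product.

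Draw $L$ independent uniform points from each $I_k$. With positive probability, every tuple with one point from each interval lies in $\mathcal E$. Almost surely, every increasing $N$-tuple of the drawn points is a Lebesgue point of $e$ and satisfies (2). Fix points with these properties.

The *type* of an $N$-subset is $\nu=(\nu_1,\dots,\nu_N)$, where $\nu_k$ counts its points in $I_k$. The product Ramsey theorem [6, §5.1], applied once for each type, says the following. Given $M$ and a finite number of colours, if $L$ is large, then for every colouring of the $N$-subsets there are sets $P_k$ of $M$ drawn points in $I_k$ such that the colour of an $N$-subset of $\bigcup P_k$ depends only on its type.

Colour each subset by its value of $e$, rounded to precision $1/M$. Let $M\to\infty$ along a subsequence on which the colours of all types converge. We obtain vectors $e^\nu\in\mathbb R^N$ with
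$$\sum_ie_i^\nu=0,\qquad\sum_ia_ie_i^\nu\le-\delta\|e^\nu\|_\infty,\qquad e^{(1,\dots,1)}\ne0.\tag{4}$$

Let $b_{j,l}$ be the density of $U_{j:l}$. With $r_k=\nu_1+\dots+\nu_{k-1}$, put
$$B_k^\nu(v)=\sum_{j=1}^{\nu_k}e^\nu_{r_k+j}\,b_{j,\nu_k}(v).$$
We claim that for all $p_1,\dots,p_N>0$, the function
$$\gamma(k,v)=\frac1{p_k}\sum_\nu\Big(\prod_l\frac{p_l^{\nu_l}}{\nu_l!}\Big)B_k^\nu(v)\tag{5}$$
is nondecreasing on $\{1,\dots,N\}\times(0,1)$ in the lexicographic order.

By homogeneity we may assume $\sum p_k=1$. Surround the points of $\bigcup P_k$ by short intervals of a common length. Let $f$ put mass $p_k/M$ uniformly on each interval belonging to $P_k$. Let $V$ be uniform on the interval around the $\lceil vM\rceil$-th point of $P_k$.

Except with probability at most $N^2/M$, the $N$ variables on the left of (3) fall in different intervals. Their type is $\nu$ with probability $(N-1)!\,(\nu_k/p_k)\prod_l p_l^{\nu_l}/\nu_l!$. Given the type, the number of them in $I_k$ below $V$ is asymptotically binomial$(\nu_k-1,v)$. Shrink the intervals, using the Lebesgue point property, and then let $M\to\infty$. The left side of (3) tends to $(N-1)!\,\gamma(k,v)$. Treating $V'$ in the same way proves the claim.

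**Step 3: isolating one type.** Take $p_k=t^{w_k}$ with $w_k=(N+1)^{N-k}$, and let $t\downarrow0$. The numbers $\sum_k w_k\nu_k$ are distinct for distinct types. Let $\nu$ minimize this number among the types with $e^\nu\ne0$. Then
$$p_k\,\gamma(k,v)\Big/\prod_l\frac{p_l^{\nu_l}}{\nu_l!}\longrightarrow B_k^\nu(v).$$
Hence each $B_k^\nu$ is nondecreasing. For $k<N$ we have $\gamma(k,v)\le\gamma(N,v)$ and $p_k/p_N\to0$, so $B_k^\nu\le0$. Thus the numbers $s_k=\int_0^1B_k^\nu=\sum_je^\nu_{r_k+j}$ satisfy
$$s_k\le0\quad(k<N),\qquad\sum_ks_k=0.\tag{6}$$

**Step 4: contradiction.** Set $U_{0:N}=0$ and $U_{N+1:N}=1$. For $\nu_k>0$ define
$$h_k(v)=E\,h\big((1-v)U_{r_k:N}+vU_{r_k+\nu_k+1:N}\big).$$
This function is nondecreasing. Given the two order statistics in its definition, those between them form an ordered uniform sample. Hence $h_k$ is integrable and $a_{r_k+j}=\int h_kb_{j,\nu_k}$. In particular, $\bar a_k=\int h_k$ is the average of $a_{r_k+1},\dots,a_{r_k+\nu_k}$, and so is nondecreasing in $k$.

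Chebyshev's inequality for two nondecreasing functions gives
$$\sum_ia_ie_i^\nu=\sum_{k:\nu_k>0}\int h_kB_k^\nu\ge\sum_{k:\nu_k>0}\bar a_ks_k.$$
If $\nu_N=0$, then (6) forces every $s_k$ to vanish. Otherwise the last sum equals $\sum_{k<N,\,\nu_k>0}(\bar a_k-\bar a_N)s_k\ge0$. In both cases $\sum_i a_ie_i^\nu\ge0$. Since $e^\nu\ne0$, this contradicts (4). ∎

## 3. Words and chains

To prove Theorem 2 we move rejection probability from some rejected words to some accepted words. In Sections 3–5, $(F,G)$ is a positive pair and all intervals lie in its supporting interval. None of the random words we construct depends on $(F,G)$.

For an interval $I$ and a word $z$ of length $r$, put
$$S_I(z)=\int_{u_1<\dots<u_r,\ u_i\in I}\ \prod_idH_{z_i}(u_i),\qquad H_x=F,\quad H_y=G.$$
When $I$ is the whole support, $P(Z=z)=m!\,n!\,S_I(z)$. For a random word, $S_I$ denotes the expected value. Integrating over the position of one marked letter $x$ gives
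$$S_{(s,t)}(z\,x\,z')=\int_s^tS_{(s,u)}(z)\,S_{(u,t)}(z')\,dF(u).\tag{7}$$

Let $\mathbf g,\mathbf b$ be random rearrangements of one word. Write $\mathbf g\succ\mathbf b$ if $S_I(\mathbf g)\ge S_I(\mathbf b)$ for every positive pair and every $I$, with strict inequality unless $dF$ and $dG$ are proportional on $I$. This relation survives the addition of a fixed prefix and suffix: integrate over the positions of the added letters. Strictness survives because non-proportionality on $I$ persists on all sufficiently large subintervals.

**Block words.** A *block word* consists of $k$ four-letter blocks, with one letter $x$, called a *separator*, between consecutive blocks. Its *profile* is the vector $\nu\in\{-2,\dots,2\}^k$ such that block $j$ contains $2+\nu_j$ letters $y$. Profiles of whole chains will always have sum zero.

For $i\in\{-2,\dots,2\}$, let $\mathbf w_i$ be a uniformly random block with $2+i$ letters $y$. On an interval of $F$-mass $p$ and $G$-mass $q$,
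$$S(\mathbf w_i)=p^{2-i}q^{2+i}/24.$$
The *chain* $\mathbf C(\nu)$ is the random word $\mathbf w_{\nu_1}x\,\mathbf w_{\nu_2}x\cdots x\,\mathbf w_{\nu_k}$, with independent blocks.

Let $I=(t_0,t_k)$. Given separator positions $t_1<\dots<t_{k-1}$, let $p_j,q_j$ be the $F$- and $G$-masses of $(t_{j-1},t_j)$, and put $\eta_j=\log(q_j/p_j)$. Define
$$Z_k(I)=\int\prod_{j=1}^kp_j^2q_j^2\ \prod_{j=1}^{k-1}dF(t_j).$$
Normalizing this measure gives the *separator law*, whose expectation we write as $\mathbb E$. By (7),
$$S_I(\mathbf C(\nu))\big/S_I(\mathbf C(0))=\mathbb E\,e^{\langle\nu,\eta\rangle}.\tag{8}$$
So $\mathbf C(\pm\nu)$, with a uniformly random sign, has ratio $\mathbb E\cosh\langle\nu,\eta\rangle\ge1$. These ratios are finite, so $\langle\nu,\eta\rangle$ is square integrable.

**Lehmann's block.** Let $\tilde F,\tilde G$ be the laws $F,G$ conditioned on the interval of one block. Put $\tilde H=(\tilde F+\tilde G)/2$ and $A=\int(\tilde F-\tilde G)^2d\tilde H$. With two observations from each law, the word is $xxyy$ or $yyxx$ with probability
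$$\int(1-\tilde G)^2d(\tilde F^2)+\int(1-\tilde F)^2d(\tilde G^2)=3-8\int\tilde F\tilde G\,d\tilde H=\tfrac13+2A.$$
This identity is due to Lehmann [8]. It shows that replacing $\mathbf w_0$ by a uniform choice from $\{xxyy,yyxx\}$ multiplies the weight of the block by $1+6A$. As a function of $\tilde H$, the difference $\tilde F-\tilde G$ is 2-Lipschitz and vanishes at both ends. Hence
$$A\ge\tfrac13\|\tilde F-\tilde G\|_\infty^3.\tag{9}$$

**Scores.** Suppose that a block word occupies ranks on which
$$1\le a_{i+1}-a_i\le1.001.\tag{10}$$
We assume (10) throughout Sections 4 and 5. Let $\beta_j$ be the score of the first position of block $j$, and put $\ell(\nu)=\sum_j\nu_j\beta_j$. Then $5\le\beta_{j+1}-\beta_j\le10$. If $z'$ has profile $\nu$ and $z$ has profile $0$, then
$$|T(z')-T(z)-\ell(\nu)|\le12k.\tag{11}$$

## 4. Two lemmas

In a chain of $10L$ blocks, let $d_j$ be the profile with $+1$ at block $5L+j$, $-1$ at block $4L+j$, and zeros elsewhere. For $1\le j\le L$ we have $5L\le\ell(d_j)\le10L$.

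The first lemma turns a slope in $\eta$ into a gain that is $L$ times its square, while changing $T$ by only $O(L)$.

**Lemma 4.** There is an absolute constant $\kappa>0$ with the following property. For $k=10L$ and $1\le j\le L$, there is a random block word $\mathbf r_j$, whose profile has sum zero and satisfies $|\ell|\le110L$, such that
$$R_j:=\frac{S_I(\mathbf r_j)}{S_I(\mathbf C(0))}\ge1+\kappa L\big(\mathbb E\langle d_j,\eta\rangle\big)^2.$$
Moreover, $R_j>1$ unless $dF$ and $dG$ are proportional on $I$.

*Proof.* Put $a=4L+j$, $b=5L+j$ and $\zeta=\eta_b-\eta_a=\langle d_j,\eta\rangle$.

**Two added directions.** Let $o_l$ be the indicator of the first $l$ and the last $L-l$ blocks. As $l$ runs from $0$ to $L$, the number $\ell(1_{[a,b)}-o_l)$ changes sign, in steps of at most $100L$. Choose $o=o_l$ so that its absolute value is at most $100L$. Then $|\ell(1_{(a,b]}-o)|\le110L$. Put
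$$\xi=\langle1_{[a,b)}-o,\eta\rangle,\qquad\xi'=\langle1_{(a,b]}-o,\eta\rangle,$$
so that $\xi'-\xi=\zeta$. The chains with these two profiles and a random sign have ratios $R^{(1)}=\mathbb E\cosh\xi$ and $R^{(2)}=\mathbb E\cosh\xi'$.

**Local modifications.** Let $\mathcal I=\{L,L+3,\dots,4L-3\}$, a set of $L$ indices. Attach to $i\in\mathcal I$ the two pairs of blocks $(i+1,i+2)$ and $(k-i-1,k-i)$. Call a pair *regular* if both of its blocks have $\|\tilde F-\tilde G\|_\infty\le1/20$ and their values $\eta',\eta''$ differ by at most $1$. Let $\mathcal B_i$ be the event that at least one pair attached to $i$ is not regular.

Start from $\mathbf C(\pm d_j)$, with a random sign. Independently in each attached pair, make one of three equally likely changes:

- use Lehmann's block in the first place;
- use Lehmann's block in the second place;
- use $(\mathbf w_\sigma,\mathbf w_{-\sigma})$ with a random sign $\sigma$.

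This multiplies the weight of the pair by $\frac13[(1+6A')+(1+6A'')+\cosh(\eta'-\eta'')]$. The factor is at least $1$. By (9), it is at least $1+\kappa_1$ for an irregular pair, with $\kappa_1>0$ absolute. Since $\cosh\zeta\ge1+\zeta^2/2$, the resulting word has ratio
$$R^{(3)}\ge1+\frac{\kappa_1}2\sum_{i\in\mathcal I}\mathbb E[\zeta^21_{\mathcal B_i}].\tag{12}$$
If $R^{(3)}=1$, then $A=0$ almost surely for block $L+1$. Its endpoints $(t_L,t_{L+1})$ have full support, so $dF$ and $dG$ are then proportional on $I$.

**A bound for regular pairs.** Suppose a regular pair occupies an interval $J$ with masses $p,q$. Its block of larger $F$-mass has masses $p'\ge p/2$ and $q'\ge q/(1+e)$. Cut that block into five pieces of $F$-mass $p'/5$. Each has $G$-mass at least $q'/10$. Placing separators in the second and fourth pieces gives $Z_3(J)\ge\rho\,p^8q^6$, for an absolute $\rho\in(0,1]$. Since $Z_1(J)=p^2q^2$ and $Z_2(J)\le p^5q^4$,
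$$Z_1(J)Z_3(J)\ge\rho\,Z_2(J)^2.\tag{13}$$

**Shifting the interior by one block.** Let $\mathcal F_i$ be generated by the $t_r$ with $r\le i$ or $r\ge k-i$. For $i\in\mathcal I$ put
$$V_i=\mathbb E\big(\mathbb E[\xi\mid\mathcal F_{i+3}]-\mathbb E[\xi\mid\mathcal F_i]\big)^2,$$
and define $V_i'$ from $\xi'$ in the same way. Martingale increments are orthogonal, so $\sum V_i\le\mathbb E\xi^2$ and $\sum V_i'\le\mathbb E\xi'^2$.

Fix $i$. For $\sigma\in\{-1,0,1\}$, let $\mathcal G_\sigma$ be generated by the $t_r$ with $r\le i+2+\sigma$ or $r\ge k-i-2+\sigma$. Then $\mathcal F_i\subset\mathcal G_\sigma\subset\mathcal F_{i+3}$. Given $\mathcal F_i$, the pair $(u,v)=(t_{i+2+\sigma},t_{k-i-2+\sigma})$ has density
$$f_\sigma(u,v)=\frac{Z_{2+\sigma}(t_i,u)\,Z_{k-2i-4}(u,v)\,Z_{2-\sigma}(v,t_{k-i})}{Z_{k-2i}(t_i,t_{k-i})}$$
with respect to $dF\,dF$. Given $\mathcal G_\sigma$, the separators inside $(u,v)$ have the separator law with $k-2i-4$ blocks. This law does not depend on $\sigma$; only the numbering of the blocks does. Blocks $a,\dots,b$ lie inside $(u,v)$, and $\langle o,\eta\rangle$ is $\mathcal F_i$-measurable.

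With $\mathcal F_i$ fixed, write $\chi(u,v)=\mathbb E[\xi\mid\mathcal G_0]$ and $\chi'(u,v)=\mathbb E[\xi'\mid\mathcal G_0]$. The window $(a,b]$ is the window $[a,b)$ shifted by one. Therefore, as functions of the respective endpoints $(u,v)$,
$$\mathbb E[\xi'\mid\mathcal G_1]=\chi(u,v),\qquad\mathbb E[\xi\mid\mathcal G_{-1}]=\chi'(u,v).$$
Let $\bar\xi=\mathbb E[\xi\mid\mathcal F_i]$ and $\bar\xi'=\mathbb E[\xi'\mid\mathcal F_i]$. By conditional Jensen,

- $\iint f_0(\chi-\bar\xi)^2$ and $\iint f_{-1}(\chi'-\bar\xi)^2$ each have expectation at most $V_i$;
- $\iint f_0(\chi'-\bar\xi')^2$ and $\iint f_1(\chi-\bar\xi')^2$ each have expectation at most $V_i'$.

The event $\mathcal B_i$ is $\mathcal G_0$-measurable. Off this event, (13) gives $f_1f_{-1}\ge\rho^2f_0^2$ at $(u,v)=(t_{i+2},t_{k-i-2})$. So at least one of $f_1,f_{-1}$ is at least $\rho f_0$ there. Where $f_{-1}\ge\rho f_0$, use $(\chi'-\chi)^2\le2(\chi'-\bar\xi)^2+2(\chi-\bar\xi)^2$. Where $f_1\ge\rho f_0$, use the same inequality with $\bar\xi'$. Since $\chi'-\chi=\mathbb E[\zeta\mid\mathcal G_0]$, we get
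$$(\mathbb E\zeta)^2\le\mathbb E\big(\mathbb E[\zeta\mid\mathcal G_0]\big)^2\le\frac4\rho(V_i+V_i')+\mathbb E[\zeta^21_{\mathcal B_i}].$$
Summing over $i\in\mathcal I$ and using (12),
$$L(\mathbb E\zeta)^2\le\frac8\rho\big(R^{(1)}-1+R^{(2)}-1\big)+\frac2{\kappa_1}\big(R^{(3)}-1\big).$$
Take $\mathbf r_j$ to be a uniform choice among the three random words constructed above. ∎

The second lemma is needed for extreme alternatives. It changes $T$ by about $2c$ at a cost of only $e^{O(\sqrt c)}$.

**Lemma 5.** There is an absolute constant $C_1$ with the following property. Let $c$ be large, $s=\lfloor\sqrt{c/5}\rfloor$, $k=12s$ and $\epsilon=\pm1$. There is a random zero-sum profile $\mathbf n_\epsilon$ such that
$$|\ell(\mathbf n_\epsilon)-2\epsilon c|\le c/2,\qquad S_I(\mathbf C(\mathbf n_\epsilon))\ge e^{-C_1\sqrt c}\,S_I(\mathbf C(0)).$$

*Proof.* Call $\mathbf w_0x\mathbf w_0$ a *long unit* and $\mathbf w_0$ a *short unit*. Divide $\mathbf C(0)$ into eight consecutive groups of $s$ units each, the groups being alternately long and short. For $\theta=\pm1$, define the $\theta$-variant of a unit as follows.

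- A short unit becomes $\mathbf w_\theta$. Its numbers of letters $(x,y)$ change by $\theta(-1,1)$.
- A long unit becomes $y^4$ if $\theta=-1$, and a uniform choice from $\{y^4x^{10},x^{10}y^4\}$ if $\theta=1$. These words are chains of one and three blocks. The numbers of letters change by $\theta(5,0)$.

Choose a random sign $\sigma$, and give the eight groups the variants
$$\sigma\,(1,\ \epsilon,\ -1,\ -\epsilon,\ -1,\ -\epsilon,\ 1,\ \epsilon).$$
The result is a chain $\mathbf C(\mathbf n_\epsilon)$ of $12s$ blocks with a random zero-sum profile.

Fix the separators between units. On an interval with masses $p,q$, a long unit has weight at most $p^5q^4$, and $y^4$ has weight $q^4/24$. The variant $\theta=1$ has weight at least a constant times $p^{10}q^4$. To see this, split the interval at its $F$-median and put the letters $y$ in the half with more $G$-mass. So for every unit, the geometric mean of the weights of its two variants is at least an absolute constant times its original weight. Apply the arithmetic–geometric mean inequality to $\sigma=\pm1$ and integrate over the separators. This proves the weight bound.

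For the score, first take $a_i=i$. Attach to each unit the letter $x$ following it, adding one at the end. Let $c_i\in\mathbb Z^2$ count the letters of unit $i$. Up to a fixed constant, the rank sum is half of the number of pairs "$x$ before $y$" minus the number of pairs "$y$ before $x$". This equals $\frac12\sum_{i<j}\det(c_i,c_j)+O(s)$.

The two halves of the word have the same letter counts, so the terms between them sum to zero. The halves receive opposite changes, so the terms linear in $\sigma$ cancel. The quadratic terms contribute $s^2\det\big((5,0),\epsilon(-1,1)\big)=5\epsilon s^2$ in each half. Hence the rank sum changes by $10\epsilon s^2+O(s)$.

Under (10), the scores differ from $i+\text{const}$ by an amount in $[0,0.06s]$, and there are $24s$ letters $y$. By (11), $|\ell(\mathbf n_\epsilon)-10\epsilon s^2|\le1.44s^2+O(s)$. This gives the claim for large $c$. ∎

## 5. The exchange of words

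**Proposition 6.** There are absolute constants $c_0,C_0$ with the following property. Let $c\ge c_0$, and suppose (10) holds on $\lceil C_0\sqrt c\rceil$ consecutive ranks. Then there are a word $z$ on an initial segment of these ranks, and random rearrangements $\mathbf g\succ\mathbf b$ of $z$, such that always
$$|T(\mathbf g)-T(z)|\le c-3,\qquad|T(\mathbf b)-T(z)|\ge c+3.$$

*Proof.* Put $D=2500$, and fix $\Lambda\ge1$ with $\kappa\Lambda^2/8-\frac12\ge3D$. Let $L=\lceil\Lambda\sqrt c\rceil$ and $K=c/L$. As $c\to\infty$,
$$\frac{\sqrt c}{2\Lambda}\le K\le\frac L{\Lambda^2},\qquad\frac L{K^2}\to0.\tag{14}$$
We take $c$ large throughout.

**Construction.** Use a block word with three consecutive parts, of $10L$, $10L$ and $12s$ blocks, with $s$ as in Lemma 5. Profiles are written as triples. Let $z$ be any such word with profile $0$. There are at most $32L$ blocks, so the length is $O(\sqrt c)$ and the error in (11) is at most $400L$.

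In the first part let $u=d_1+\dots+d_{J_1}$, and in the second let $v=d_1+\dots+d_{J_2}$. Choose $J_1,J_2$ minimal with $\ell(u),\ell(v)\ge c+500L$. Then
$$\ell(u),\ell(v)\le c+510L,\qquad K/10\le J_1,J_2\le K\le L.$$
Form $\mathbf u$ by deleting $250$ uniformly chosen summands from $u$. Then $0\le\ell(\mathbf u)\le c-740L$. The mean of $\mathbf u$ is $\lambda u$, where $0\le1-\lambda=250/J_1\le D/K$.

With independent random signs $\sigma,\sigma'$, define
$$\mathbf b=\mathbf C(\sigma u,0,0),\qquad\mathbf g_1=\mathbf C(\sigma\mathbf u+\sigma'u,\,-\sigma'v,\,0),\qquad\mathbf g_3=\mathbf C\big(\sigma'(2\sigma u,\,0,\,\mathbf n_{-\sigma})\big).$$
Let $\mathbf g_2$ be $\mathbf C(\sigma\mathbf u,0,0)$ with its second part replaced by $\mathbf r_j$, where $j$ is uniform on $\{1,\dots,J_2\}$. Let $\mathbf g$ be $\mathbf g_3$ with probability $1/K$, and otherwise a uniform choice from $\mathbf g_1,\mathbf g_2$.

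All these profiles have sum zero and entries in $\{-2,\dots,2\}$. For $\mathbf g_1,\mathbf g_2,\mathbf g_3$, the value of $|\ell|$ is at most $c-730L$, $c-630L$ and $c/2+1020L$ respectively. For $\mathbf b$ it is at least $c+500L$. The bounds on $T$ follow from (11).

**Comparison of weights.** Fix the positions of the separators in the first part and of the two separators between parts. By (7), it suffices to compare the weights for each such choice. We divide them by the corresponding weight of $\mathbf C(0,0,0)$.

The number $\Theta=\langle u,\eta\rangle$ is now fixed. Let $\mu=\mathbb E\langle v,\eta\rangle$, computed under the separator law of the second part. Let $R$ be the average of $R_1,\dots,R_{J_2}$. Lemma 4 and the Cauchy–Schwarz inequality give $R\ge1+\kappa L\mu^2/K^2$. By (8), Jensen's inequality and Lemma 5, the relative weights $W$ satisfy
$$
\begin{aligned}
W(\mathbf b)&=\cosh\Theta,&W(\mathbf g_1)&\ge\cosh(\lambda\Theta)\cosh(\Theta-\mu),\\
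W(\mathbf g_2)&\ge\cosh(\lambda\Theta)\,R,\qquad&W(\mathbf g_3)&\ge\max\{1,\ \tfrac14e^{2|\Theta|-C_1\sqrt c}\}.
\end{aligned}
$$
By (14) and $(\Theta-\mu)^2+\mu^2\ge\Theta^2/2$,
$$\frac{\cosh(\Theta-\mu)+R}2\ge1+\frac{(\Theta-\mu)^2}4+\frac{\kappa L\mu^2}{2K^2}\ge1+\frac{\kappa L\Theta^2}{4K^2}\ge1+\frac{\kappa\Lambda^2\Theta^2}{4K}.$$
Also $1/\cosh(\lambda\Theta)\ge1-\Theta^2/2$ and $1-1/K\ge\frac12$. The choice of $\Lambda$ therefore gives
$$\frac{W(\mathbf g)}{\cosh(\lambda\Theta)}\ge1+\frac{3D\Theta^2}K.\tag{15}$$
On the other hand, $|(\log\cosh)'(t)|\le\min(|t|,1)$, so
$$\frac{W(\mathbf b)}{\cosh(\lambda\Theta)}\le\exp\Big(\frac DK\min(\Theta^2,|\Theta|)\Big).\tag{16}$$

There are three cases with $\Theta\neq0$.

- If $0<|\Theta|\le K/D$, the exponent in (16) is at most $1$. So the right side of (16) is at most $1+2D\Theta^2/K$, which is less than that of (15).
- If $K/D<|\Theta|\le(C_1+1)\sqrt c$, the right side of (16) is at most the constant $e^{2\Lambda D(C_1+1)}$. The right side of (15) exceeds $3K/D$, which is larger for large $c$.
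- If $|\Theta|>(C_1+1)\sqrt c$, then $W(\mathbf g)\ge W(\mathbf g_3)/K\ge e^{|\Theta|}e^{\sqrt c}/(4K)>\cosh\Theta$.

Thus $W(\mathbf g)>W(\mathbf b)$ whenever $\Theta\ne0$. If $\Theta=0$, then $W(\mathbf g)\ge1=W(\mathbf b)$, with strict inequality when $R>1$.

If $dF$ and $dG$ are not proportional on $I$, then with positive probability they are not proportional on the interval of the second part. In that case $R>1$ by Lemma 4. Hence $\mathbf g\succ\mathbf b$. ∎

## 6. Proofs of Theorem 2 and Corollary 3

It remains to centre the construction in the acceptance interval.

**Lemma 7.** For each $\delta>0$ there is $\varepsilon>0$ with the following property. Suppose (10) holds on $3H$ consecutive ranks. Suppose these ranks carry a word $z^0$ with at least $\delta H$ copies of each letter in each third. If $c_0\le c\le\varepsilon H^2$ and $|\tau-T(z^0)|\le\varepsilon H^2$, then $z^0$ has random rearrangements $\mathbf g\succ\mathbf b$ such that always
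$$|T(\mathbf g)-\tau|<c<|T(\mathbf b)-\tau|.$$

*Proof.* For small $\varepsilon$, the word $z$ of Proposition 6 has length at most $2C_0\sqrt\varepsilon H\le\delta H$. Rearrange the first third of $z^0$ so that it begins with $z$. This takes at most one transposition per letter of $z$, and so changes $T$ by at most $4C_0\sqrt\varepsilon H^2$.

Adjacent transpositions in the last two thirds change $T$ in steps of at most $2$. Moving all letters $y$ in those thirds to the right raises $T$ by at least $\delta^2H^2$. Moving them to the left lowers it by at least as much. For small $\varepsilon$ we can therefore bring $T$ within $2$ of $\tau$. Now replace $z$ by the random words of Proposition 6. ∎

*Proof of Theorem 2.* By (S), after multiplying the scores by a constant times $N$, condition (10) holds on $3H$ consecutive ranks, where $H=\lfloor\delta'N\rfloor$ for some fixed $\delta'>0$.

Consider a uniformly random word with $n$ letters $y$. By Chebyshev's inequality, with probability tending to one it has at least $\delta H/2$ copies of each letter in each third of this window, and $|T-E_0T|\le N^{2/3}$ in the original units. Fix such a word.

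Keep the letters outside the window fixed, and apply Lemma 7 with the centre and half-width determined by $[c_1,c_2]$. Its hypotheses hold when $\varepsilon$ in the theorem is small and $C,N_0$ are large. We obtain random words $\mathbf g\succ\mathbf b$ of length $N$ such that $\varphi(\mathbf g)=0$ and $\varphi(\mathbf b)=1$ always. Define
$$\psi(z)=\varphi(z)+P(\mathbf g=z)-P(\mathbf b=z).$$
Then $0\le\psi\le1$. The null law of $Z$ is uniform, so $\psi$ and $\varphi$ have the same size. For a positive pair with supporting interval $I$,
$$E_{F,G}(\psi-\varphi)=m!\,n!\,\big(S_I(\mathbf g)-S_I(\mathbf b)\big)\ge0,$$
with strict inequality if $F\ne G$.

Any continuous pair becomes positive when each law is mixed with a small normal component. Letting the weight of that component tend to zero proves the weak inequality for all continuous pairs. ∎

*Proof of Corollary 3.* With group sizes $n_i$ and rank sums $T_i$, the statistic is
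$$\frac{12}{N(N+1)}\sum_i\frac{\big(T_i-n_i(N+1)/2\big)^2}{n_i}.$$
Its critical value tends to a positive chi-square quantile.

Let $x,y$ label the first two groups, and put $H=\lfloor N^{4/5}\rfloor$. Take an alternating word $z^0$ of length $3H$ in these two letters. Place the remaining letters symmetrically around it, with at most one leftover letter per group at the end. Every rank sum is then within $O(N)$ of its null mean.

Rearranging $z^0$ changes only $T_1$ and $T_2$, and preserves their sum. For such rearrangements the acceptance region is an interval of values of $T_2$. Its centre is within $O(N)$ of the present value, and its half-width has order $N^{3/2}=o(H^2)$.

Apply Lemma 7 and define $\psi$ as before. Integrating over the positions of the letters outside the window shows that $\psi$ never has less power than the Kruskal–Wallis test. It has more when, for example, all the laws are normal and the first two differ. ∎

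## 7. Scope

Theorem 1 concerns nonrandomized tests, that is, the attainable levels. It does not decide which randomizations on $\{T=c\}$ are admissible.

The dominating test in Theorem 2 is randomized, as the usual definition of admissibility allows. Its gain is very small and the threshold $N_0$ from the proof is very large, so it is not a practical proposal. The smallest sample sizes at which the two-sided tests are inadmissible remain unknown.
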